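\documentclass[a4paper,12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ct}{\mathcal{C}^{t}}
\newcommand{\Cf}[1]{\mathcal{C}^{t,#1}}
\newcommand{\Ot}{\mathcal{O}^{t}}
\newcommand{\Of}[1]{\mathcal{O}^{t,#1}}
\newcommand{\Dbt}{\mathcal{D}b^{t}}
\newcommand{\Kos}{\operatorname{K}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\RHom}{\operatorname{RHom}}
\newcommand{\rhom}{R\mathcal{H}om}
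\newcommand{\BDC}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dbar}{\overline{\partial}}
\newcommand{\jsa}{{j\text{-}\mathrm{sa}}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[A direct proof of the Laplace isomorphism]
{A direct proof of the Laplace isomorphism for tempered holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of D'Agnolo's theorem on the Laplace transform of
tempered holomorphic functions attached to a constructible sheaf which
need not be conic. After solving the equations $\partial_t u=v$,
$(\partial_t-1)u=v$ and $\dbar u=v$ in one variable with parameters,
the theorem reduces to the division of polynomials in $y$ by
$y-\partial_x$. We use neither the conic case, due to Kashiwara and
Schapira, nor enhanced ind-sheaves, nor operations on
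$\mathcal D$-modules.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\VV$ be a complex vector space of dimension $n$, with dual $\WW$.
D'Agnolo \cite[Theorem~10.1]{DA14} showed that the Laplace transform
\[
\varphi(x)\mapsto\int e^{-\pair xy}\varphi(x)\,dx
\]
gives an isomorphism, linear over the Weyl algebra,
\begin{equation}\label{eq:main}
\RHom(F,\Ot_\VV)\simeq\RHom(G[n],\Of g_\WW).
\end{equation}
In this formula $F$ and $G$ are $\R$-constructible up to infinity, and
$g\colon\WW\to\R$ is continuous and subanalytic up to infinity. The
complex $\Ot_\VV$ is that of holomorphic functions tempered up to
infinity, and $\Of g_\WW$ is its variant with weight $e^g$. The data are
linked by the hypothesis
\begin{equation}\label{eq:hyp}
(Ri_!F)^\wedge\simeq(G\boxtimes\C_\C)\otimes\C_{\{\Re t\geq-g(y)\}}
\quad\text{on }\WW\times\C,
\end{equation}
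where $i(x)=(x,-1)\in\VV\times\C$ and $\wedge$ is the Fourier-Sato
transform. In \cite{DA14} it is also required that $G$ be conic and $g$
positively homogeneous of degree one. Two cases show the scope of
\eqref{eq:main}.

\smallskip\noindent(i)
If $F$ is conic, one can take $G=F^\wedge$ and $g=0$. This is the theorem
of Kashiwara-Schapira \cite{KS97}.

\smallskip\noindent(ii)
If $F=\C_A$ with $A$ compact and convex, one can take $G=\C_\WW$ and for
$g$ the support function of $-A$. This is a theorem of Paley-Wiener type.

\medskip

We know of two approaches to such isomorphisms. In \cite{DA14} one
conifies $Ri_!F$ and applies \cite{KS97} in dimension $n+1$. In
\cite{KS16}, Kashiwara and Schapira obtain a more general Laplace
isomorphism from a formula for integral transforms with irregular
holonomic kernel, based on the enhanced ind-sheaves of \cite{DK16}.

The purpose of this paper is to prove \eqref{eq:main} directly from the
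basic properties of tempered functions. No homogeneity will be required
of $G$ or $g$.

\medskip

The argument is as follows. Hypothesis \eqref{eq:hyp} describes the pair
$(G,g)$ by a proper direct image along $\VV$. Hence, by Verdier duality
and the Poincar\'e lemma, the right hand side of \eqref{eq:main} is
computed by a relative de Rham complex on $\VV\times\WW$, whose
coefficients grow like $e^{-\Re\pair xy}$. Such coefficients are just
tempered functions multiplied by $e^{-\pair xy}$. Removing this factor,
we are left with the Koszul complex of the operators
$\partial_{x_k}-y_k$ on $\Ot_{\VV\times\WW}$. By Liouville's theorem we
may replace $\Ot_{\VV\times\WW}$ with $\Ot_\VV[y]$, and then the Koszul
complex is a resolution of $\Ot_\VV$.

Several of the ideas are borrowed. The transform of sheaves with an
additional real variable $t$ is Tamarkin's \cite{Tam08}. The description
of exponential growth by the operator $\partial_t-1$ is D'Agnolo's
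\cite[Proposition~7.3]{DA14}, and we reprove the case that we need. The
final Koszul computation is the classical one which identifies the
Fourier transform of modules over the Weyl algebra with an integral
transform (see \cite{KL85}). The splitting into inverse image, kernel and
direct image is also that of \cite{KS16}. Our contribution is to carry
out each step on the vector spaces themselves, by an explicit integral in
one variable.

\medskip

The sections are arranged as follows.

Section~\ref{se:temp} fixes notation and states the facts on tempered
functions which we take for granted.

Section~\ref{se:band} solves two ordinary differential equations with
parameters. One of them describes exponential growth in
Section~\ref{se:exp}, and the other gives integration along the fibers in
Section~\ref{se:int}.

Section~\ref{se:Liou} proves Liouville's theorem with parameters.

Section~\ref{se:Lap} contains the proof of \eqref{eq:main}.

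Section~\ref{se:PW} treats example (ii), where we check that our
isomorphism is given by the ordinary Laplace integral.

Appendix~\ref{se:enh} compares the argument with that of \cite{KS16}.

\section{Tempered functions}\label{se:temp}

This section collects standard material, none of which involves the
Laplace transform. Our notation for sheaves is that of \cite{KS90}.

\medskip

Let $E$ be a finite dimensional real vector space and
$j\colon E\to\PP(E)$ its projective compactification. For brevity, call a
subset of $E$ \emph{definable} if it is subanalytic in $\PP(E)$, and a
map definable if its graph is. Complex projective compactifications, or
products of projective spaces, lead to the same notion. Definable sets
form a polynomially bounded o-minimal structure \cite{DM96}. Thus they
are stable under first order constructions, such as taking a maximum over
a definable family of compact sets, and they have finite cell
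decompositions \cite[Chapter~3]{vdD98}.

Let $U\subset E$ be open and definable. We say that a function on $U$ is
\emph{moderate} if its modulus is bounded by a continuous definable
function on $U$. If $w\colon U\to[1,+\infty)$ is continuous, definable
and proper, for example
\[
w_U(x)=1+|x|+1/\dist(x,E\setminus U),
\]
one has \L ojasiewicz's inequality
\begin{equation}\label{eq:Loj}
\varphi\text{ is moderate}\iff |\varphi|\leq c\,w^m\text{ for some }c,m.
\end{equation}
Indeed, if $M$ is continuous and definable, then
$r\mapsto\max_{w\leq r}M$ is definable, and so is bounded by a power of
$r$ for large $r$.

For $f\colon E\to\R$ continuous and definable, set
\begin{align*}
\Cf f_E(U)&=\{\varphi\in C^\infty(U)\colon
e^{-f}\partial^\alpha\varphi\text{ is moderate for all }\alpha\},
\qquad \Ct_E=\Cf 0_E,\\
\Dbt_E(U)&=\{u|_U\colon u\in\mathcal S'(E)\}.
\end{align*}
These are the $f$-tempered smooth functions and the tempered
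distributions attached in \cite[\S7]{DA14} to the embedding $j$. For the
former, apply \eqref{eq:Loj} with $w=1+1/\dist(\cdot,\PP(E)\setminus U)$,
and note that $f$ is moderate and that the changes of affine charts on
$\PP(E)$ are rational.

Let $E_\jsa$ be the site of open definable subsets of $E$, with finite
coverings. We call $F\in\BDC(\C_E)$ \emph{constructible} if $Rj_!F$ is
$\R$-constructible. Inverse images and proper direct images by
projections preserve this property, as do tensor products
\cite[\S8.4]{KS90}. We will use the following facts.

\begin{itemize}
\item[(S1)] Constructible complexes form a full triangulated subcategory
of $\BDC(\C_{E_\jsa})$, compatibly with tensor products and inverse
images.
\item[(S2)] Every sheaf on $E_\jsa$ is a filtered inductive limit of
constructible sheaves. If $F$ is constructible, then $\Hom(F,(\cdot)[k])$
commutes with filtered inductive limits of sheaves on $E_\jsa$, for all
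$k$.
\item[(T1)] If $Z_0,Z_1$ are disjoint definable subsets of $U$, closed in
$U$, there is $\theta\in\Ct_E(U)$ equal to $0$ on $Z_0$ and to $1$ on
$Z_1$.
\item[(T2)] $\Ct_E$ and $\Dbt_E$ are sheaves on $E_\jsa$, with no higher
cohomology on any open definable set.
\item[(T3)] If $E$ is complex, the inclusion $\Ct_E\subset\Dbt_E$ induces
a quasi-isomorphism of Dolbeault complexes.
\end{itemize}
For (S1) and (S2), see \cite[Chapters~6 and~7]{KS01} or
\cite[\S\S1--2]{Pre08}. Fact (T1) is \cite[Corollary~1.4.11]{Hor83} for
the closed sets $Z_k\cup(E\setminus U)$. For (T2) see
\cite[\S7.2]{KS01}, and for (T3) see \cite[Theorem~10.5]{KS96}. Results
stated there on a manifold are to be applied to $\PP(E)$ and restricted
to $E$. The last three facts are also reviewed in \cite[\S1]{Sch20}.

Proper direct images will only be applied to constructible complexes, and
are taken in the classical sense. The functors $\RHom$, $\rhom$ and
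ordinary direct image are taken on the sites.

\begin{notation}
Let $P=(P_1,\dots,P_r)$ be commuting endomorphisms of a sheaf, or of a
complex of sheaves, $\mathcal M$. Their Koszul complex
$\Kos(P;\mathcal M)$ is the total complex of
$\bigwedge^\bullet\C^r\otimes\mathcal M$, with differential
$\sum_k e_k\wedge P_k$. Thus
$\Kos(P,Q;\mathcal M)=\Kos(P;\Kos(Q;\mathcal M))$, and $\Kos(P;\cdot)$
preserves the quasi-isomorphisms which commute with $P$.
\end{notation}

If $E$ is complex with linear coordinates $z$, writing the Dolbeault
complex in the frame $d\overline z_k$ gives
\[
\Of f_E=\Kos(\dbar_z;\Cf f_E),\qquad \Ot_E=\Of 0_E.
\]
These are the complexes in \eqref{eq:main}. In \cite{DA14} they carry the
subscript $E|\PP(E)$.

\section{Primitives on bands}\label{se:band}

All the real analysis that we need is contained in one lemma, which we
prove here.

\medskip

Denote by $(x,t)$ the points of $E\times\R$, and let $U\subset E$ be open
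and definable.

\begin{definition}
A \emph{band} over $U$ is an open definable set $B\subset U\times\R$
whose fibers over $U$ are intervals, and which contains the graph of a
continuous definable function $a\colon U\to\R$.
\end{definition}

\begin{lemma}\label{lem:ode}
Let $B$ be a band over $U$, and consider the operators $\partial_t$ and
$\partial_t-1$ on $\Ct_{E\times\R}(B)$.
\begin{itemize}
\item[(i)] $\partial_t$ is surjective, with kernel $\Ct_E(U)$.
\item[(ii)] If $B=\{x\in U,\ t<-f(x)\}$, with $f$ continuous and
definable, then $\partial_t-1$ is surjective, with kernel
$e^t\,\Cf f_E(U)$.
\item[(iii)] If $B=U\times\R$, then $\partial_t-1$ is bijective.
\end{itemize}
\end{lemma}

\begin{proof}
We prove (i) and (ii) together, writing the operator as
$\partial_t-\lambda$ with $\lambda=0$ or $1$. Choose continuous definable
functions $a<b$ on $U$ with graphs in $B$. In (i), take $a$ as in the
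definition and
\[
b(x)=a(x)+\tfrac12\min\{1,\ \dist((x,a(x)),(E\times\R)\setminus B)\}.
\]
In (ii), take $a=-f-2$ and $b=-f-1$.

Since the fibers of $B$ are connected, an element of the kernel has the
form $e^{\lambda t}\varphi(x)$ with $\varphi$ smooth. Restricting its
derivatives to the graph of $a$, we see that every
$e^{\lambda a}\partial^\alpha\varphi$ is moderate. This says that
$\varphi\in\Ct_E(U)$ in (i), and that $\varphi\in\Cf f_E(U)$ in (ii). The
converse holds because
\begin{equation}\label{eq:e2}
e^{\lambda(t-a(x))}\leq e^2\quad\text{on }B.
\end{equation}

Let now $\Psi\in\Ct_{E\times\R}(B)$. By (T1) we can write
$\Psi=\Psi_++\Psi_-$ in $\Ct_{E\times\R}(B)$, where $\Psi_+$ vanishes for
$t\leq a(x)$ and $\Psi_-$ vanishes for $t\geq b(x)$. Set
\[
\Phi(x,t)=\int_{a(x)}^te^{\lambda(t-s)}\Psi_+(x,s)\,ds
+\int_{b(x)}^te^{\lambda(t-s)}\Psi_-(x,s)\,ds.
\]
Locally in $x$, the lower limits can be replaced by constants, slightly
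below $a(x)$ and slightly above $b(x)$, near which the integrands vanish.
Hence $\Phi$ is smooth, $(\partial_t-\lambda)\Phi=\Psi$, and each
derivative $\partial^\alpha\Phi$ is given by the same formula with
$\partial^\alpha\Psi_\pm$ in place of $\Psi_\pm$. (For $\partial_t$,
integrate by parts.)

Where the first integrand is nonzero one has $s\geq a(x)$, and where the
second is nonzero one has $s\geq t$. In both cases
$e^{\lambda(t-s)}\leq e^2$, using \eqref{eq:e2} for the first. Let $M$ be
a continuous definable bound for
$|\partial^\alpha\Psi_+|+|\partial^\alpha\Psi_-|$, and let $J(x,t)$ be
the smallest interval containing $t$, $a(x)$ and $b(x)$. Then
\[
|\partial^\alpha\Phi(x,t)|\leq e^2\,|J(x,t)|\max_{s\in J(x,t)}M(x,s).
\]
The right hand side is continuous and definable on $B$, so that
$\Phi\in\Ct_{E\times\R}(B)$.

\medskip\noindent(iii)
By \eqref{eq:Loj}, a function on $U\times\R$ is moderate if and only if
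it is bounded by some $c\,(w_U(x)+|t|)^m$. So $e^t\varphi(x)$ is moderate
only for $\varphi=0$, and
\[
\Phi(x,t)=-\int_0^{+\infty}e^{-s}\Psi(x,t+s)\,ds
\]
is a solution of $(\partial_t-1)\Phi=\Psi$ all of whose derivatives are
moderate.
\end{proof}

\section{Exponential growth}\label{se:exp}

Parts (ii) and (iii) of Lemma~\ref{lem:ode} let us trade a weight for an
additional variable, as in \cite[\S7]{DA14}.

\medskip

In this section and the next, $P$ is a finite family of differential
operators on $E$ with constant complex coefficients, and $D$ is a
$\C$-algebra of differential operators on $E$ with polynomial
coefficients which commute with $P$. An isomorphism is called $D$-linear
if it holds in the derived category of modules over $D$.

Let $q\colon E\times\R\to E$ be the projection. For $G$ constructible on
$E$ and $f\colon E\to\R$ continuous and definable, set
\[
G^f=q^{-1}G\otimes\C_{\{t\geq-f(x)\}}.
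\]
Note that $\Cf f_E$ is a sheaf, since Lemma~\ref{lem:ode}~(ii) presents
it as the kernel of a morphism of sheaves.

\begin{proposition}\label{pro:exp}
Multiplication by $e^t$ induces a $D$-linear isomorphism, functorial in
$G$,
\[
\RHom(G,\Kos(P;\Cf f_E))\simeq
\RHom(G^f,\Kos(P,\partial_t-1;\Ct_{E\times\R}))[1].
\]
\end{proposition}

\begin{proof}
Set $\mathcal K=\Kos(P,\partial_t-1;\Ct_{E\times\R})$. For
$O\subset E\times\R$ open and definable, (T2) shows that
$Rq_*\rhom(\C_O,\mathcal K)$ is represented by the complex
$U\mapsto\mathcal K(O\cap q^{-1}U)$. If $O=E\times\R$, this complex is
exact by Lemma~\ref{lem:ode}~(iii). If $O=\{t<-f(x)\}$, multiplication by
$e^t$ maps $\Kos(P;\Cf f_E)$ quasi-isomorphically to it, by
Lemma~\ref{lem:ode}~(ii). The exact sequence
\[
0\to\C_{\{t<-f(x)\}}\to\C_{E\times\R}\to\C_{\{t\geq-f(x)\}}\to0
\]
therefore gives
\[
\Kos(P;\Cf f_E)\simeq Rq_*\rhom(\C_{\{t\geq-f(x)\}},\mathcal K)[1].
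\]
All the maps commute with $D$. Apply $\RHom(G,\cdot)$ and use adjunction.
\end{proof}

\section{Integration along the fibers}\label{se:int}

Part (i) of Lemma~\ref{lem:ode} gives a relative Poincar\'e lemma, once we
know that there are enough bands. The latter is a weak and easy form of a
theorem of Wilkie \cite[Theorem~1.3]{Wil05}.

\begin{lemma}\label{lem:cover}
Every open definable set $O\subset E\times\R$ is a finite union of bands.
\end{lemma}

\begin{proof}
Since $O$ is a finite union of cells, it suffices to show that each cell
$S\subset O$ lies in a band contained in $O$. By the definition of cells,
$S$ projects onto a cell $C\subset E$, its fibers are points or
intervals, and it contains the graph of a continuous definable function
$a\colon C\to\R$. Some coordinate projection $r$ maps $C$
homeomorphically onto an open subset of a coordinate subspace
\cite[Chapter~3, (2.7)]{vdD98}. So the open set $r^{-1}r(C)$ retracts
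definably onto $C$, and we extend $a$ to it by this retraction. Let $B$
be the set of pairs $(x,t)$, with $x\in r^{-1}r(C)$, such that the closed
segment from $(x,a(x))$ to $(x,t)$ lies in $O$. It is definable, and it
is open because segments are compact. Thus $B$ is a band over
$\{x\colon(x,a(x))\in O\}$, and $S\subset B\subset O$.
\end{proof}

Let $\pi\colon\R^d\times E\to E$ be the projection, and
$s=(s_1,\dots,s_d)$ the coordinates on $\R^d$. Then
$\Kos(\partial_s;\Ct_{\R^d\times E})$ is the relative de Rham complex.

\begin{proposition}\label{pro:int}
For $H$ constructible on $\R^d\times E$ there is a $D$-linear
isomorphism, functorial in $H$,
\[
\int_\pi\colon
\RHom(H,\Kos(\partial_s,P;\Ct_{\R^d\times E}))[d]
\xrightarrow{\ \sim\ }\RHom(R\pi_!H,\Kos(P;\Ct_E)).
\]
\end{proposition}

\begin{proof}
(i) Let us show that the pull-back of functions
\begin{equation}\label{eq:Poincare}
\pi^{-1}\Ct_E\to\Kos(\partial_s;\Ct_{\R^d\times E})
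\end{equation}
is a quasi-isomorphism. Since inverse images are exact, induction reduces
us to $d=1$. The sheaf $\pi^{-1}\Ct_E$ is associated with the presheaf
$O\mapsto\Ct_E(\pi(O))$. The sequence
\[
0\to\Ct_E(\pi(O))\to\Ct_{\R\times E}(O)
\xrightarrow{\partial_s}\Ct_{\R\times E}(O)\to0
\]
is exact when $O$ is a band, by Lemma~\ref{lem:ode}~(i). By
Lemma~\ref{lem:cover}, the associated sequence of sheaves is exact.

\medskip\noindent(ii)
Let $\mathcal M$ be a bounded complex of sheaves of modules over $D$ on
$E_\jsa$. Classical Verdier duality provides a morphism of constructible
complexes $H\to\pi^!R\pi_!H=\pi^{-1}R\pi_!H[d]$. Applying $\pi^{-1}$ and
composing with it gives a $D$-linear morphism
\begin{equation}\label{eq:Verdier}
\RHom(R\pi_!H,\mathcal M)\to\RHom(H,\pi^{-1}\mathcal M)[d].
\end{equation}
To see that it is an isomorphism we may forget $D$ and, by truncation,
assume that $\mathcal M$ is a sheaf. By (S2) we may assume that this
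sheaf is constructible. By (S1), the assertion is then Verdier duality
itself \cite[\S\S3.1, 3.3]{KS90}.

\medskip\noindent(iii)
Take $\mathcal M=\Kos(P;\Ct_E)$ in \eqref{eq:Verdier} and use
\eqref{eq:Poincare}, which commutes with $P$ and $D$.
\end{proof}

Thus $\int_\pi$ is the de Rham isomorphism followed by the trace of
Verdier duality. This is integration along the fibers in its usual
cohomological form.

\section{Liouville theorem with parameters}\label{se:Liou}

We now show that tempered cohomology classes which are global in a
complex variable depend polynomially on it.

\begin{lemma}\label{lem:dbar}
Let $U\subset E$ be open and definable, and let $y$ be the coordinate on
$\C$. The operator $\dbar_y$ on $\Dbt_{E\times\C}(U\times\C)$ is
surjective, with kernel $\Dbt_E(U)[y]$.
\end{lemma}

\begin{proof}
(i) Every element of $\mathcal S'(E\times\C)$ is a finite sum of
derivatives of continuous functions $h$ satisfying
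$|h|\leq c(1+|x|)^m(1+|y|)^m$ for some $c$ and some integer $m\geq0$. As
$\dbar_y$ commutes with derivatives, it is enough to solve $\dbar_yv=h$
in $\mathcal S'(E\times\C)$. Cutting along $|y|=1$, write
\[
h=h_0+y^{m+2}h_1,\qquad |h_k|\leq c'(1+|x|)^m(1+|y|)^{-2}.
\]
The convolution $v_k$ of $h_k$ with the Cauchy kernel, in the variable
$y$, is $O((1+|x|)^m)$ and satisfies $\dbar_yv_k=h_k$. Take
$v=v_0+y^{m+2}v_1$.

\medskip\noindent(ii)
Let $u\in\mathcal S'(E\times\C)$ satisfy $\dbar_yu=0$ on $U\times\C$.
Pairing $u$ with a test function $\phi$ on $U$ gives an entire function
$u_\phi$ of $y$. Fix a radial test function $\chi$ on $\C$ of integral
one. By the mean value property,
\[
u_\phi(y)=u\bigl(\phi\otimes\chi(\cdot-y)\bigr)=O((1+|y|)^m),
\]
where $m$ depends on $u$ but not on $\phi$. So $u_\phi$ is a polynomial
of degree at most $m$. Its $k$-th coefficient is
$(-1)^ku(\phi\otimes\partial_y^k\chi)/k!$, which as a function of $\phi$
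belongs to $\Dbt_E(U)$. Hence the kernel is contained in $\Dbt_E(U)[y]$.
The other inclusion is clear.
\end{proof}

Let $x=(x_1,\dots,x_n)$ and $y=(y_1,\dots,y_n)$ be dual coordinates on
$\VV$ and $\WW$. Set $X=\VV\times\WW$, and let $p\colon X\to\VV$ be the
projection. Since coverings are finite, $U\mapsto\Ct_\VV(U)[y]$ is a
sheaf.

\begin{proposition}\label{pro:Liou}
The inclusion $\Ot_\VV[y]\to p_*\Ot_X$ is a quasi-isomorphism, and
$p_*\Ot_X\simeq Rp_*\Ot_X$.
\end{proposition}

\begin{proof}
The second assertion follows from (T2). For the first, take sections on
an open definable set $U\subset\VV$. By (T2) and (T3) we may replace
smooth functions by distributions on both sides. The map becomes
\[
\Kos(\dbar_x;\Dbt_\VV(U)[y])\to
\Kos\bigl(\dbar_x;\Kos(\dbar_y;\Dbt_X(U\times\WW))\bigr).
\]
It is a quasi-isomorphism by Lemma~\ref{lem:dbar}, applied in turn to
$y_n,\dots,y_1$.
\end{proof}

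\section{Laplace transform}\label{se:Lap}

We now put the three propositions together to prove \eqref{eq:main}.

\medskip

Let $D_\WW$ be the Weyl algebra of $\WW$. As in \cite[\S9]{DA14}, it acts
on $\Ot_\VV$ through the Fourier isomorphism
\begin{equation}\label{eq:Fourier}
y_k\mapsto\partial_{x_k},\qquad\partial_{y_k}\mapsto-x_k.
\end{equation}
Let $\pi\colon\VV\times\WW\times\R\to\WW\times\R$ be the projection. For
$F$ constructible on $\VV$, set
\[
F^\sharp=R\pi_!\bigl((F\boxtimes\C_{\WW\times\R})\otimes
\C_{\{t\geq\Re\pair xy\}}\bigr).
\]
Consider also the complex of modules over $D_\WW$
\[
\mathcal T=\Kos(\dbar_y,\partial_t-1;\Ct_{\WW\times\R}).
\]

\begin{theorem}\label{thm:general}
For $F$ constructible on $\VV$, the transform
$\varphi\mapsto\int_\pi e^{t-\pair xy}\varphi(x)\,dx$ induces an
isomorphism in $\BDC(D_\WW)$, functorial in $F$,
\[
\RHom(F,\Ot_\VV)[n]\simeq\RHom(F^\sharp,\mathcal T)[1].
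\]
\end{theorem}

\begin{proof}
Set $f(x,y)=-\Re\pair xy$, so that $F^\sharp=R\pi_!((p^{-1}F)^f)$. We
claim that
\begin{align*}
\RHom&(F,\Ot_\VV)[n]\\
&\simeq\RHom\bigl(F,\Kos(\partial_x-y;\Ot_\VV[y])\bigr)[2n]\tag{a}\\
&\simeq\RHom\bigl(p^{-1}F,\Kos(\partial_x-y;\Ot_X)\bigr)[2n]\tag{b}\\
&\simeq\RHom\bigl(p^{-1}F,
 \Kos(\partial_x,\dbar_x,\dbar_y;\Cf f_X)\bigr)[2n]\tag{c}\\
&\simeq\RHom\bigl((p^{-1}F)^f,
 \Kos(\partial_x,\dbar_x,\dbar_y,\partial_t-1;\Ct_{X\times\R})
 \bigr)[2n+1]\tag{d}\\
&\simeq\RHom(F^\sharp,\mathcal T)[1].\tag{e}
\end{align*}
In lines (a) and (b) the generators $y_k$, $\partial_{y_k}$ of $D_\WW$
act as $y_k$, $\partial_{y_k}-x_k$, and these operators commute with all
the $\partial_{x_l}-y_l$. In the last three lines they act in the natural
way.

\medskip\noindent(a)
The operator $y_k-\partial_{x_k}$ on $\Ct_\VV[y]$ is monic in $y_k$. By
Euclidean division it is injective, and the substitution
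$y_k=\partial_{x_k}$ identifies its cokernel with the polynomials in the
other variables. Hence the map
\[
\varepsilon\Bigl(\sum_\alpha y^\alpha u_\alpha\Bigr)
=\sum_\alpha\partial_x^\alpha u_\alpha
\]
on the top term of the Koszul complex gives a quasi-isomorphism
\[
\Kos(\partial_x-y;\Ot_\VV[y])[n]\to\Ot_\VV.
\]
One has $\varepsilon\circ y_k=\partial_{x_k}\circ\varepsilon$ and, by
Leibniz's rule,
$\varepsilon\circ(\partial_{y_k}-x_k)=-x_k\circ\varepsilon$. So
$\varepsilon$ is $D_\WW$-linear for the action \eqref{eq:Fourier}.

\medskip\noindent(b)
This follows from Proposition~\ref{pro:Liou} by adjunction. The inclusion
in that proposition commutes with all holomorphic differential operators
with polynomial coefficients on $X$.

\medskip\noindent(c)
One has $|e^{-\pair xy}|=e^f$, and the derivatives of $e^{\pm\pair xy}$
are polynomial multiples of it. So multiplication by $e^{-\pair xy}$ is
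an isomorphism $\Ct_X\to\Cf f_X$. It commutes with $\dbar_x$, $\dbar_y$
and $y$, and it carries $\partial_{x_k}-y_k$ to $\partial_{x_k}$ and
$\partial_{y_k}-x_k$ to $\partial_{y_k}$.

\medskip\noindent(d)
This is Proposition~\ref{pro:exp} with $E=X$,
$P=(\partial_x,\dbar_x,\dbar_y)$ and $D=D_\WW$.

\medskip\noindent(e)
This is Proposition~\ref{pro:int} with $\R^d=\VV$, $E=\WW\times\R$,
$P=(\dbar_y,\partial_t-1)$ and $D=D_\WW$. Indeed,
$\Kos(\partial_x,\dbar_x;\cdot)$ is the relative de Rham complex of $\pi$
in the frame $dx_k$, $d\overline x_k$.

\medskip

It remains to read off the composite. The map $\varepsilon$ has the
$\C$-linear section $\varphi\mapsto\varphi\,dx$, where
$dx=dx_1\wedge\dots\wedge dx_n$. So (a) sends $\varphi$ to
$\varphi\,dx$. Then (b) pulls back to $X$, (c) multiplies by
$e^{-\pair xy}$, (d) multiplies by $e^t$, and (e) is $\int_\pi$.
\end{proof}

Recall that $i(x)=(x,-1)$, and that the Fourier-Sato transform from
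$\VV\times\C$ to $\WW\times\C$ consists in pulling back to the product,
tensoring with the constant sheaf on $\{\Re(\pair xy+st)\leq0\}$, and
taking the proper direct image.

\begin{theorem}[{cf.\ \cite[Theorem~10.1]{DA14}}]\label{thm:main}
Let $F$ and $G$ be constructible on $\VV$ and $\WW$ respectively, and let
$g\colon\WW\to\R$ be continuous and definable. If \eqref{eq:hyp} holds,
then $\varphi\mapsto\int e^{-\pair xy}\varphi(x)\,dx$ induces an
isomorphism in $\BDC(D_\WW)$
\[
\RHom(F,\Ot_\VV)\simeq\RHom(G[n],\Of g_\WW).
\]
\end{theorem}

\begin{proof}
For $s=-1$ and $t$ real, the condition $\Re(\pair xy+st)\leq0$ reads
$t\geq\Re\pair xy$. By base change and the projection formula, the
restriction of \eqref{eq:hyp} to $\WW\times\R$ is therefore
\begin{equation}\label{eq:hypR}
F^\sharp\simeq G^g.
\end{equation}
Theorem~\ref{thm:general}, and Proposition~\ref{pro:exp} with $E=\WW$ and
$P=\dbar_y$, then give
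\[
\RHom(F,\Ot_\VV)[n]\simeq\RHom(G^g,\mathcal T)[1]
\simeq\RHom(G,\Of g_\WW).
\]
The last isomorphism removes the factor $e^t$.
\end{proof}

\begin{remark}
If $F$ is conic, \eqref{eq:hyp} holds with $G=F^\wedge$ and $g=0$, for
purely topological reasons (see \cite[\S6]{DA14}). So the isomorphism of
\cite{KS97}, which is the starting point of \cite{DA14}, is here a
consequence.
\end{remark}

\section{A Paley-Wiener type theorem}\label{se:PW}

For general $F$ the integral in Theorem~\ref{thm:main} is a cohomological
one. As an illustration, we check that on compactly supported
distributions it is the ordinary integral.

\medskip

Let $A\subset\VV$ be nonempty, compact, convex and subanalytic, and set
$g(y)=\max_{x\in A}\Re\pair x{-y}$. Let $\mathcal E'_A$ be the space of
distributions on $\VV$ with support in $A$. For $u\in\mathcal E'_A$, set
$\widehat u(y)=u(e^{-\pair{\cdot}{y}})$.

\begin{corollary}
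The map $u\mapsto\widehat u$ identifies
$\mathcal E'_A/\sum_k\dbar_{x_k}\mathcal E'_A$ with the space of entire
functions $\psi$ on $\WW$ such that
$|\psi(y)|\leq c(1+|y|)^me^{g(y)}$ for some $c,m$. Up to a nonzero
constant independent of $A$, it is the map induced on $H^n$ by
Theorem~\ref{thm:main} for $F=\C_A$.
\end{corollary}

\begin{proof}
The map $\pi$ is proper on $\{x\in A,\ t\geq\Re\pair xy\}$, with convex
fibers and with image $\{t\geq-g(y)\}$. So \eqref{eq:hypR} holds with
$G=\C_\WW$, and so does \eqref{eq:hyp}, by the same argument. By (T2) and
(T3), $\RHom(\C_A,\Ot_\VV)\simeq\Kos(\dbar_x;\mathcal E'_A)$. By Cauchy's
estimates, and since $g$ is Lipschitz, $H^0(\WW;\Of g_\WW)$ is the space
of entire functions in the statement. Thus Theorem~\ref{thm:main} gives
an isomorphism between the two spaces.

By functoriality, these isomorphisms are compatible with enlarging $A$.
They define a nonzero linear map $L$ from compactly supported
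distributions to entire functions, such that
\[
L\circ\dbar_{x_k}=0,\qquad L\circ\partial_{x_k}=y_k\circ L,\qquad
L\circ x_k=-\partial_{y_k}\circ L.
\]
By the last relation, $L$ sends the Dirac mass $\delta$ at the origin to
a constant $\kappa$. Fix $y\in\WW$. The distribution
$e^{-\pair{\cdot}{y}}u-\widehat u(y)\delta$ has compact support and
integral zero, so it is a sum of first derivatives of compactly supported
distributions. Multiplying by $e^{\pair{\cdot}{y}}$, we get
\[
u-\widehat u(y)\delta
=\sum_k\bigl((\partial_{x_k}-y_k)v_k+\dbar_{x_k}v'_k\bigr),
\]
with $v_k,v'_k$ of compact support. Applying $L$ and evaluating at $y$
gives $(Lu)(y)=\kappa\,\widehat u(y)$. Finally, $\kappa\neq0$ because
$L\neq0$.
\end{proof}

\appendix

\section{Link with the enhanced Laplace transform}\label{se:enh}

We indicate which general results are replaced by the steps above.
Nothing in this appendix is used in the proofs.

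\medskip

The sheaf $F^\sharp$ is Tamarkin's Fourier transform of
$F\boxtimes\C_{\{t\geq0\}}$, and the complex $\mathcal T$ plays the role
of the enhanced holomorphic functions of \cite{DK16}. So
Theorem~\ref{thm:general} is the counterpart, for ordinary constructible
sheaves, of \cite[Theorem~6.3]{KS16}. Dubussy \cite{Dub18} traced through
the construction of the latter and showed that it too consists of
pull-back, multiplication by the kernel and integration.

The proof in \cite{KS16} uses the compatibility of the enhanced de Rham
functor with inverse images, with direct images, and with tensor products
by holonomic modules, together with the computation of the Laplace
transform of $\mathcal D$ on the projective compactifications. The first
compatibility goes back to \cite{Kas84,KS96,KS01}, and is replaced here
by Proposition~\ref{pro:int}. The second rests on the tempered direct
image theorem of \cite{KS96,KS01}, and is replaced by
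Proposition~\ref{pro:Liou}. The third is replaced by steps (c) and (d),
and the computation of the transform of $\mathcal D$ by step (a). Our
argument is specific to the kernel $e^{-\pair xy}$, and does not give the
results of \cite{KS16} on general holonomic kernels.

\end{document}
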